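# Stochastic Dual Coordinate Ascent with Reinforced Probabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

The adaptive method AdaSDCA improves on importance sampling in stochastic dual coordinate ascent (SDCA), but it reads the whole dataset in every iteration. Csiba's thesis leaves open whether a cheap sampling can provably beat importance sampling. We give such a sampling: it favours each example in proportion to the progress that example has already produced. The usual factor $n+\kappa$ in the complexity is replaced by at most $O(n+K\log n+nK^{1/3})$, where $K\le\kappa$ is a condition number in the $L_1$ norm. The method is never slower than the importance sampling bound by more than a constant, and it can be $n/\log n$ times faster than importance sampling. We also give an accelerated variant with factor $\tilde O(n+nK^{1/3}+\sqrt{nK})$. Finally, we show that the term $K$ is unavoidable for every selection rule on every dataset, and that the term $nK^{1/3}$ is unavoidable in the worst case for zero-respecting coordinate methods.

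## 1 Introduction

We study regularized empirical risk minimization and its dual:

$$\min_{w\in\mathbb R^d}\Big[P(w):=\frac1n\sum_{j=1}^n\phi_j(\langle X_{:j},w\rangle)+\lambda g(w)\Big],$$

$$\max_{\alpha\in\mathbb R^n}\Big[D(\alpha):=-\lambda g^*\Big(\frac{X\alpha}{\lambda n}\Big)-\frac1n\sum_{j=1}^n\phi_j^*(-\alpha_j)\Big].$$

As in [6, Chapter 2], the losses are convex and $1/\gamma$-smooth, and $g$ is closed and $1$-strongly convex. We assume that no example is zero, and write

$$v_j:=\|X_{:j}\|_2^2,\qquad \kappa_j:=\frac{v_j}{n\lambda\gamma},\qquad \kappa:=\sum_{j=1}^n\kappa_j .$$

**Fixed samplings.** SDCA [21] updates one dual variable at a time. With importance sampling, $p_j\propto1+\kappa_j$, it needs $O(n+\kappa)$ iterations to reduce the dual error by a constant factor [23]. Momentum lowers this to $O(n+\sum_j\sqrt{\kappa_j})$ [1]. Better fixed probabilities may exist, but they depend on the unknown solution [19]. For smooth strongly convex problems, random permutations were recently shown to have the same worst-case order as independent uniform sampling [11].

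**Adaptive samplings.** AdaSDCA [7], [6, Theorems 2.7 and 2.11] recomputes its probabilities from all $n$ dual residues. Its rate is at least that of importance sampling, but each iteration costs a pass over the data. Gap-based sampling [18] has the same cost, and so in general does the greedy rule, whose rate is governed by strong convexity in the $L_1$ norm [16].

Cheaper rules have weaker guarantees. AdaSDCA+ [7] and the progress-driven frequencies of Glasmachers and Dogan [10] have no proven speedup. Safe sampling [22] gains only when good bounds on the gradient are available. The bandit method of [14] has a sublinear rate. The bound for the bandit method of [20] assumes that its stale estimates select a coordinate within a constant factor of the best one. The conclusion of [6] poses two problems: to find a cheap sampling that provably beats importance sampling, and to combine adaptivity with acceleration.

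**Related rates.** The closest bounds we know of concern minimizing a maximum of $n$ losses and distributionally robust optimization [5, 3]. There, primal ball-oracle methods achieve $\tilde O(n\epsilon^{-2/3}+\epsilon^{-2})$ and, under smoothness, $\tilde O(n\epsilon^{-2/3}+\sqrt n/\epsilon)$. These have the shape of our bounds, with $\epsilon^{-2}$ in place of $K$. In contrast, our first method takes ordinary SDCA steps, and our second applies to general composite problems given by partial derivatives. Ouyang [17] recently obtained a $1/T^3$ rate for quadratics on the $L_1$ ball. It uses full gradients and the Euclidean smoothness constant, which can be $n$ times the coordinate-wise constant used here.

*Outline:* Section 2 lists the results. Sections 3 and 4 present the method and its analysis. Section 5 adds acceleration, and Section 6 gives lower bounds. The longer proofs are in Appendix A.

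## 2 Contributions

The table counts partial derivatives per constant-factor reduction of the dual error, omitting absolute constants. The quantity $K\le\kappa$ is introduced in Definition 1.

| Method | Partial derivatives |
|---|---|
| Importance sampling [23] | $n+\kappa$ |
| AdaSDCA [6] | at most $n(n+\kappa)$ |
| **ReSDCA (Theorem 4)** | $n+K\log(8\min\{n,\kappa/K\})+\min\{\sum_j\sqrt{\kappa_j},\,nK^{1/3}\}$ |
| Accelerated, fixed sampling [1] | $n+\sum_j\sqrt{\kappa_j}$ |
| **Accelerated variant (Corollary 9)** | $(n+nK^{1/3}+\sqrt{nK})\log^3(2n)$ |

**A cheap sampling that beats importance sampling.** An iteration of ReSDCA is one SDCA step plus $O(\log n)$ operations. The analysis uses no assumptions beyond those of [6], and $K$ need not be known.

**Optimality.** No selection rule, however expensive, can guarantee a reduction by a factor of four in fewer than $K/5$ steps. Hence, on every problem with $K\ge n^{3/2}$, ReSDCA matches the best possible uniform guarantee for AdaSDCA or the greedy rule up to a factor $O(\log n)$. It does so reading one example per iteration instead of $n$.

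**Acceleration.** For general composite convex problems with a solution within $L_1$ distance $R$, we obtain the bound $\tilde O\big(n(R^2/\epsilon)^{1/3}+(nR^2/\epsilon)^{1/2}\big)$. On this class, accelerated coordinate descent [8, 1] gives $n(R^2/\epsilon)^{1/2}$. The exponent $1/3$ is optimal.

## 3 The algorithm: ReSDCA

We use the scaled dual variables $x_j:=\alpha_j\sqrt{v_j/(\lambda n^2)}$. In these variables $-D$ takes the form

$$F(x)=f(x)+\sum_{j=1}^n\psi_j(x_j),\qquad f(x+he_j)\le f(x)+h\nabla_jf(x)+\tfrac12h^2, \tag{1}$$

where $f$ is convex and differentiable on $\mathbb R^n$, and each $\psi_j$ is proper, closed and $1/\kappa_j$-strongly convex. Let $x^*$ be the minimizer and $\xi(x):=F(x)-F(x^*)$. Strong convexity gives

$$\sum_j(x_j-x_j^*)^2/\kappa_j\le2\xi(x). \tag{2}$$

Let $G(x):=P(w)-D(\alpha)$ be the duality gap at $w=\nabla g^*(X\alpha/(\lambda n))$. By [6, Proposition 2.6], one importance-sampled step increases $D$ by at least $G(x)/(n+\kappa)$ in expectation. No step can gain more than $\xi(x)$. Together with weak duality, this yields

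$$\xi(x)\le G(x)\le(n+\kappa)\xi(x). \tag{3}$$

Fix a non-optimal starting point $x^0\in\operatorname{dom}F$, and put $\Omega:=\{x:0<\xi(x)\le\xi(x^0)\}$.

**Definition 1** ($L_1$ condition number).
$$K:=\sup_{x\in\Omega}\frac{\|x-x^*\|_1^2}{2\xi(x)}.$$

By (2) and the Cauchy–Schwarz inequality, $K\le\kappa$. The number $1/K$ is a quadratic-growth version of the $L_1$ strong convexity constant of [16].

The SDCA step $\delta_j=\delta_j(x)$ on coordinate $j$ is the minimizer of

$$m_j(h):=h\nabla_jf(x)+\tfrac12h^2+\psi_j(x_j+h)-\psi_j(x_j).$$

We call $r_j=r_j(x):=-m_j(\delta_j)\ge0$ its *progress*. It is obtained along with the step. We also fix the base distribution

$$\pi_j:=\frac13\Big(\frac1n+\frac{\sqrt{\kappa_j}}{\sum_i\sqrt{\kappa_i}}+\frac{\kappa_j}{\kappa}\Big).$$

> **Algorithm 1** ReSDCA (reinforced SDCA)
>
> **Parameter:** phase length $N$.
>
> At the start of each phase, set $S_1=\dots=S_n=0$. Then repeat $N$ times:
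> 1. Let $S=\sum_iS_i$. Set $p_j=\frac12(\pi_j+S_j/S)$, or $p=\pi$ if $S=0$.
> 2. Draw $j$ from $p$, and compute $\delta_j$ and $r_j$.
> 3. Update $x_j\leftarrow x_j+\delta_j$ and $S_j\leftarrow S_j+r_j$.

Only one score changes per iteration. With the scores stored in a binary tree, sampling and updating cost $O(\log n)$. The idea of letting observed progress drive the frequencies appears in [10], with a different rule.

The first lemma collects standard properties of the step.

**Lemma 2.** *Let $F$ have the form (1), with $f$ convex and $\psi_j$ proper, closed and convex. Let $x,z\in\operatorname{dom}F$.*

*(a) $\delta_j^2\le2r_j$ and $F(x+\delta_je_j)\le F(x)-r_j$.*

*(b) $F(x)-F(z)\le\sum_j\big[r_j+\frac12x_j^2-\frac12(x_j+\delta_j)^2+\delta_jz_j\big]$.*

*(c) If each $\psi_j$ is $1/c_j$-strongly convex, then $F(x)-F(z)\le\sum_j(1+c_j)r_j$.*

The next lemma is the main tool. It analyses a whole phase at once, because a single step of ReSDCA need not be better than a step of importance sampling. Write

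$$\Lambda:=\log_2\big(8\min\{n,\kappa/K\}\big).$$

**Lemma 3** (One phase). *Let a phase start at $x\in\Omega$ and end at $x^+$. Put $b_j:=|x_j-x_j^*|/\sqrt{2\xi(x)}$, and for $H\subseteq[n]$ define*

$$B_H:=\sum_{j\in H}\frac1{\pi_j}+\Big(\sum_{j\notin H}\frac{b_j^2}{\pi_j^2}\Big)^{1/2}.$$

*If $N\ge32(n+K\Lambda+B_H)$ for some $H$, then $\mathbf E[\xi(x^+)]\le\frac56\xi(x)$.*

Both lemmas are proved in Appendix A. The set $H$ is used only in the analysis. One can read $B_H$ as the cost of discovering which coordinates have far to travel.

## 4 Convergence results

**Theorem 4.** *Let*

$$N^*:=32\Big(n+K\Lambda+3\min\Big\{\sum_j\sqrt{\kappa_j},\ 2nK^{1/3}\Big\}\Big).$$

*(i) If $N\ge N^*$, then after $m$ phases of ReSDCA,*
$$\mathbf E[P(w)-D(\alpha)]\le(n+\kappa)\,(5/6)^m\,\xi(x^0).$$

*(ii) For every $N$, after $t$ iterations,*
$$\mathbf E[P(w)-D(\alpha)]\le(n+\kappa)\Big(1-\frac1{6(n+\kappa)}\Big)^t\xi(x^0).$$

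*Proof.* By Lemma 2(a), the iterates stay in $\Omega\cup\{x^*\}$. At the start of a phase we have $\|b\|_1\le\sqrt K$ and, by (2), $\sum_jb_j^2/\kappa_j\le1$.

For $H=\emptyset$, the second term of $\pi_j$ gives $B_H\le3\sum_j\sqrt{\kappa_j}$. For $H=\{j:b_j>K^{1/6}\}$, we have $|H|\le K^{1/3}$ and $\sum_{j\notin H}b_j^2\le K^{1/6}\|b\|_1\le K^{2/3}$. Since $\pi_j\ge1/(3n)$, this gives $B_H\le6nK^{1/3}$. Thus Lemma 3 applies to every phase, and (3) yields (i).

For (ii), note that
$$\frac{1+\kappa_j}{n+\kappa}\le\max\Big\{\frac1n,\frac{\kappa_j}\kappa\Big\}\le6p_j.$$
Lemma 2(c) then gives $\sum_jp_jr_j\ge\xi(x)/(6(n+\kappa))$. Apply Lemma 2(a) and (3). ∎

We always have $N^*=O(n+\kappa)$, since $K\Lambda\le3\kappa$ and $\sum_j\sqrt{\kappa_j}\le(n+\kappa)/2$. Moreover, $N^*=o(n+\kappa)$ along any family of problems with $n+K=o(\kappa)$, because $\sum_j\sqrt{\kappa_j}\le\sqrt{n\kappa}$.

The phase length can be found by doubling.

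**Corollary 5** (No tuning). *Let $0<\epsilon\le G(x^0)$ and $m:=\lceil6\ln(4(n+\kappa)G(x^0)/\epsilon)\rceil$. In round $i=0,1,\dots$, run $m$ phases of length $2^in$, and then stop if $G\le\epsilon$. The expected total number of iterations is at most $6mN^*$.*

*Proof.* Let $i_0$ be the first index with $2^{i_0}n\ge N^*$, so that $2^{i_0}n<2N^*$. By Theorem 4(i) and Markov's inequality, each round $i\ge i_0$ fails with conditional probability at most $1/4$. The expected number of iterations is therefore at most
$$mn2^{i_0}\Big(2+\sum_{l\ge1}2^l4^{-l}\Big)\le6mN^*.\qquad∎$$

**Example 6.** Take ridge regression with $n\ge3$, $\phi_j(s)=\frac12(s-y_j)^2$, $g=\frac12\|\cdot\|_2^2$ and $\lambda=1/n^2$. Let $X_{:1}=X_{:2}=e_1$ and $X_{:j}=e_j$ for $j\ge3$. Then $x=\alpha$, $\kappa_j=n$, and both $\pi$ and importance sampling are uniform. For $h=x-x^*$,

$$2\xi(x)=(h_1+h_2)^2+\sum_{j\ge3}h_j^2+\frac{\|h\|_2^2}{n}\ \ge\ \frac{h_1^2+h_2^2}{n}+\sum_{j\ge3}h_j^2 .$$

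Hence $K\le3n$ and $B_{\{1,2\}}\le3n$. By Lemma 3, phases of length $O(n\log n)$ suffice.

Now take $y=e_1-e_2$ and $x^0=0$. Only the first two coordinates ever move. Their two-dimensional problem has condition number $2n$, attained at $x^0$. By inequality (5) below, reducing $\xi$ by a factor of four requires at least $n/2$ steps on these coordinates. Importance sampling therefore needs at least $n^2/4$ iterations in expectation, and AdaSDCA computes at least $n^2/2$ residues. The accelerated bound of [1] is of order $n^{3/2}$.

## 5 Accelerated variant

In this section $F$ is any function of the form (1), with $f$ convex and $\psi_j$ proper, closed and convex. Strong convexity is needed only in Corollary 9. We translate the starting point to $0\in\operatorname{dom}F$.

For weights $c_j\ge1$, write

$$C:=\sum_jc_j,\qquad\|h\|_c^2:=\sum_jh_j^2/c_j,\qquad\|\zeta\|_*^2:=\sum_jc_j\zeta_j^2 .$$

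**Lemma 7** (Inner loop). *Given $y\in\mathbb R^n$ and $c$, coordinate descent with probabilities proportional to $1+c_j$ can be used to find $\tilde x$ and $\zeta\in\partial F(\tilde x)$ such that*

$$\langle\zeta,y-\tilde x\rangle\ge\tfrac12\|\zeta\|_*^2, \tag{4}$$

*using $O(C\log(2C))$ partial derivatives and scalar proximal steps in expectation.*

The outer loop adapts the weights, and hence the sampling. It combines the accelerated proximal scheme of [13], the momentum damping of [4] and the hyperbolic mirror map of [9]. The gain comes from the fact that the inner cost depends on the sum of the weights, so a few very large weights are cheap.

> **Algorithm 2** Accelerated variant
>
> **Parameters:** $R>0$ and $k\ge1$. Set $\rho=R/k$, $x=s=0$ and $A=0$.
>
> Repeat:
> 1. Set $c_j=\cosh(s_j/\rho)$ and $z_j=\rho\sinh(s_j/\rho)$ for all $j$.
> 2. Find $a>0$ with $4a^2=A+a$, and set $y=(Ax+az)/(A+a)$.
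> 3. Obtain $(\tilde x,\zeta)$ from Lemma 7.
> 4. Set $\eta=\min\{1,\rho/(a\|\zeta\|_\infty)\}$, with $\eta=1$ if $\zeta=0$.
> 5. Update $s\leftarrow s-\eta a\zeta$ and $A\leftarrow A+\eta a$. If $F(\tilde x)<F(x)$, set $x\leftarrow\tilde x$.

**Theorem 8.** *Suppose $F$ has a minimizer with $\|x^*\|_1\le R$, and let $\ell:=2\ln(4k)$. Then $C\le n+k\ell$ throughout Algorithm 2. After $M\ge2k\ell$ iterations,*

$$\xi(x)\le\frac{64R^2\ell}{kM^2}.$$

*In particular, let $Q:=R^2/\epsilon\ge1$ and $k=\min\{n,Q^{1/3}\}$. Then $\xi(x)\le\epsilon$ is reached with an expected number of partial derivatives of order*

$$\big(nQ^{1/3}+\sqrt{nQ}\big)\log^3(2n).$$

Lemma 7 and Theorem 8 are proved in Appendix A.

**Corollary 9.** *For the problem of Section 1 and $0<\epsilon\le G(x^0)$, a duality gap of at most $\epsilon$ can be reached, without knowing $K$, with an expected number of partial derivatives of order*

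$$\big(n+nK^{1/3}+\sqrt{nK}\big)\log^3(2n)\,\log\frac{2(n+\kappa)G(x^0)}{\epsilon}.$$

*Proof.* Let $\hat K\ge\max\{1,K\}$. Suppose the current point lies in $\Omega\cup\{x^*\}$ and has $\xi\le\Gamma$. Apply Theorem 8 from this point with $R^2=2\hat K\Gamma$ and accuracy $\Gamma/2$, so that $Q=4\hat K$. The method is monotone, so this can be repeated. Start from $\Gamma=G(x^0)$ and halve until $\Gamma\le\epsilon/(n+\kappa)$. Then $G\le\epsilon$ by (3).

If $K$ is unknown, try $\hat K=1,2,4,\dots$. Abandon a trial as soon as $C>n+k\ell$, and check $G$ at the end of each completed trial. The cost bounds of the trials grow geometrically, so the last one dominates. ∎

This bound and that of [1] are incomparable in general. Running both methods side by side attains the smaller one. In Example 6 with $\lambda=n^{-4}$, we have $\kappa_j=n^3$ and $K\le3n^3$, so the new bound is $\tilde O(n^2)$ against $n^{5/2}$.

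## 6 Lower bounds

The first bound holds for every problem and every way of choosing coordinates.

**Theorem 10.** *There is a point $x\in\Omega$ from which no sequence of fewer than $K/5$ SDCA steps reaches a point $x'$ with $\xi(x')\le\xi(x)/4$.*

*Proof.* Suppose $T$ steps lead from $x\in\Omega$ to such an $x'$. Their progresses sum to at most $\xi(x)$. Lemma 2(a) and Cauchy–Schwarz give $\|x'-x\|_1\le\sqrt{2T\xi(x)}$. Also, $\|x'-x^*\|_1\le\frac12\sqrt{2K\xi(x)}$. By the triangle inequality,

$$\sqrt T\ \ge\ \frac{\|x-x^*\|_1}{\sqrt{2\xi(x)}}-\frac{\sqrt K}2. \tag{5}$$

Choosing $x$ with $\|x-x^*\|_1^2\ge0.9K\cdot2\xi(x)$ gives $T\ge K/5$. ∎

Consequently, if a rule guarantees $\mathbf E[\xi(x^+)]\le(1-\theta)\xi(x)$ for a single step throughout $\Omega$, then $\theta=O(1/K)$. This includes AdaSDCA and the greedy rule.

The second bound concerns methods that must search for the useful coordinates. Consider a randomized method that knows $\lambda$, $g$, the losses and the norms $v_j$, but accesses $X$ only by querying partial derivatives $\nabla_jD(\alpha)$. Call $j$ *discovered* once a query with index $j$ has returned a nonzero value. The method is *zero-respecting* if its query points and its output are supported on discovered indices. For ridge regression started at zero, this covers Algorithms 1 and 2 and the usual accelerated coordinate methods.

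**Theorem 11.** *Let $4\le k\le n$ be integers. There is a distribution over ridge regression problems with $K\le2k^3+n$ such that every zero-respecting method needs at least $nk/16$ queries in expectation to find a point with $\xi\le\xi(0)/2$.*

The proof in Appendix A hides Nesterov's chain function [15] by a random permutation, in the spirit of [5]. For $n\le K\le n^3$, the theorem gives the lower bound $\Omega(nK^{1/3})$. Up to logarithms, Corollary 9 matches it on this whole range. ReSDCA matches it for $n\le K\le n^{3/2}$ without any momentum.

## 7 Conclusions and extensions

Sampling in proportion to accumulated progress answers the question of [6] on cheap adaptive sampling, and Algorithm 2 shows that adaptive weights can be combined with acceleration.

The results have the following limits. The bounds count partial derivatives, whose cost varies between examples when the data are unevenly sparse. The lower bounds concern a constant-factor reduction from a worst-case starting point, so they do not rule out faster behaviour of AdaSDCA on particular trajectories. We have not optimized the constants or tested the methods numerically.

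## A Proofs

### A.1 Proof of Lemma 2

The function $m_j$ is $1$-strongly convex, so

$$m_j(h)\ge-r_j+\tfrac12(h-\delta_j)^2. \tag{6}$$

Taking $h=0$ gives the first claim of (a). The second follows from (1).

Put $h_j=z_j-x_j$ and $u_j=-h_j\nabla_jf(x)+\psi_j(x_j)-\psi_j(z_j)$. By convexity of $f$, we have $F(x)-F(z)\le\sum_ju_j$. By (6),
$$u_j=\tfrac12h_j^2-m_j(h_j)\le r_j+h_j\delta_j-\tfrac12\delta_j^2,$$
which gives (b).

For (c), strong convexity gives, for $\tau\in[0,1]$,
$$-r_j\le m_j(\tau h_j)\le-\tau u_j+\tfrac12\Big(\tau^2-\frac{\tau(1-\tau)}{c_j}\Big)h_j^2 .$$
The last term vanishes at $\tau=1/(1+c_j)$, so $u_j\le(1+c_j)r_j$. ∎

### A.2 Proof of Lemma 3

Translate the variables so that the phase starts at $0$, and let $\xi_0=\xi(0)$. A superscript $t\in\{0,\dots,N\}$ denotes the value after $t$ iterations of the phase. Let $j_t$ be the index drawn from $p^t$, and abbreviate $r^t=r^t_{j_t}$. By Lemma 2(a),

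$$S^t\le\xi_0-\xi(x^t)\le\xi_0 .$$

If the numbers $Y_j^t$ are determined before $j_t$ is drawn, then

$$\mathbf E\sum_jY_j^t=\mathbf E\big[Y^t_{j_t}/p^t_{j_t}\big]. \tag{7}$$

**Step 1: large and small steps.** Let $q_j^t:=\pi_j+S_j^t/\xi_0$. This is nondecreasing in $t$, and $q_j^t\le2p_j^t$. Call $j$ *large* at time $t$ if $r_j^t>\xi_0q_j^t$, and *small* otherwise. Let $\mathcal L_j$ and $\mathcal S_j$ be the sets of times $t<N$ at which $j$ is drawn while large and while small, respectively.

Each time in $\mathcal L_j$ at least doubles $q_j$. Summing geometric series,

$$\sum_{t\in\mathcal L_j}\frac1{p_j^t}\le\frac4{\pi_j},\qquad\sum_{t\in\mathcal L_j}\frac1{(p_j^t)^2}\le\frac{16}{3\pi_j^2}. \tag{8}$$

At a time in $\mathcal S_j$, the value $q_j$ is multiplied by $1+\omega$, where $\omega=r^t/(\xi_0q_j^t)\in[0,1]$. Since $\omega\le\log_2(1+\omega)$ on this interval,

$$\sum_{t\in\mathcal S_j}\frac{r^t}{\xi_0p_j^t}\le2\log_2\Big(1+\frac{S_j^N}{\xi_0\pi_j}\Big). \tag{9}$$

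**Step 2: the basic inequality.** Call a time *bad* if some $j\in H$ is large at that time, and *good* otherwise. This is determined before $j_t$ is drawn. By (7) and (8), the expected number of bad times is at most $4\sum_{j\in H}1/\pi_j$.

Apply Lemma 2(b) at $x^t$, with $z=x^*$ at good times and $z=0$ at bad times. The left side is $\xi(x^t)$ in the first case and $\xi(x^t)-\xi_0$ in the second. Sum over $t<N$, and use (7) and $\xi(x^t)\ge\xi(x^N)$. We get

$$N\,\mathbf E[\xi(x^N)]-4\xi_0\sum_{j\in H}\frac1{\pi_j}\le\mathbf E[T_1+T_2+T_3], \tag{10}$$

where

$$T_1=\sum_t\frac{r^t}{p^t_{j_t}},\qquad T_2=\sum_t\sum_j\frac{(x_j^t)^2-(x_j^{t+1})^2}{2p_j^t},\qquad T_3=\sum_{t\text{ good}}\frac{|\delta^t_{j_t}|\,|x^*_{j_t}|}{p^t_{j_t}}.$$

Since $p_j^t\ge1/(6n)$, we have $T_1\le6n\xi_0$.

**Step 3: bounding $T_2$.** For fixed probabilities this sum telescopes, as in [12, 19]. Here, summation by parts and $x^0=0$ give

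$$T_2\le\sum_{t=1}^{N-1}\sum_j\frac{(x_j^t)^2}2\Big(\frac1{p_j^t}-\frac1{p_j^{t-1}}\Big).$$

If $S^t=0$, then $x^t=0$ and the $t$-th term vanishes. Otherwise, the definition of $p$ gives $p_j^t\ge(S^{t-1}/S^t)\,p_j^{t-1}$, and so

$$\frac1{p_j^t}-\frac1{p_j^{t-1}}\le\frac{r^{t-1}}{S^tp_j^t}.$$

Let $n_j^t$ count the draws of $j$ before time $t$. By Cauchy–Schwarz and Lemma 2(a),

$$\tfrac12(x_j^t)^2\le n_j^tS_j^t\le2n_j^tS^tp_j^t .$$

As $\sum_jn_j^t=t$, the $t$-th term is at most $2t\,r^{t-1}$. Therefore

$$T_2\le2NS^N\le2N\big(\xi_0-\xi(x^N)\big).$$

**Step 4: bounding $T_3$.** By Lemma 2(a), $|\delta_j^t||x_j^*|\le2\xi_0b_j\sqrt{r_j^t/\xi_0}$.

A large index drawn at a good time lies outside $H$. By (8) and two applications of Cauchy–Schwarz, such draws contribute at most

$$2\xi_0\sum_{j\notin H}b_j\sqrt{\frac{S_j^N}{\xi_0}}\cdot\frac4{\sqrt3\,\pi_j}\le5\xi_0\Big(\sum_{j\notin H}\frac{b_j^2}{\pi_j^2}\Big)^{1/2}.$$

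For the small draws, let $\sigma_j=\mathbf E[S_j^N]/\xi_0$, so that $\sum_j\sigma_j\le1$. By (7), $\mathbf E\sum_{t\in\mathcal S_j}1/p_j^t\le N$. Cauchy–Schwarz, (9) and Jensen's inequality give

$$\mathbf E\sum_{t\in\mathcal S_j}\frac{\sqrt{r^t/\xi_0}}{p_j^t}\le\sqrt{2N\log_2(1+\sigma_j/\pi_j)}.$$

So the small draws contribute at most $\xi_0\sqrt{8N}\,W$ in expectation, where

$$W:=\sum_jb_j\sqrt{\log_2(1+\sigma_j/\pi_j)}.$$

We claim that $W^2\le K\Lambda$. Put $\beta=\|b\|_1\in(0,\sqrt K]$. Since $\sigma_j/\pi_j\le3n$, we have $W^2\le K\log_2(8n)$. For the other bound, $\pi_j\ge\kappa_j/(3\kappa)$ and (2) give

$$\sum_jb_j\sqrt{\sigma_j/\pi_j}\le\Big(\sum_jb_j^2/\pi_j\Big)^{1/2}\le\sqrt{3\kappa}.$$

Now use Cauchy–Schwarz, the inequality $1+\omega\le(1+\sqrt\omega)^2$, and concavity of the logarithm:

$$W^2\le2\beta\sum_jb_j\log_2\big(1+\sqrt{\sigma_j/\pi_j}\big)\le2\beta^2\log_2\big(1+\sqrt{3\kappa}/\beta\big).$$

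The right side increases with $\beta$. At $\beta=\sqrt K$ it is at most $K\log_2(8\kappa/K)$, because $K\le\kappa$ and $(1+\sqrt3)^2<8$. This proves the claim.

**Step 5: conclusion.** Let $\Delta=1-\mathbf E[\xi(x^N)]/\xi_0$. Substituting the three estimates into (10) and dividing by $\xi_0$,

$$N(1-\Delta)\le6n+5B_H+2N\Delta+\sqrt{8NK\Lambda}.$$

The square root is at most $N/4+8K\Lambda$. Hence

$$3\Delta\ge\frac34-\frac{6n+5B_H+8K\Lambda}N\ge\frac12 .\qquad∎$$

### A.3 Proof of Lemma 7

For $h\ne0$, the point $x+h$ is a convex combination of the points $x+\operatorname{sign}(h_j)\|h\|_1e_j$, with weights $|h_j|/\|h\|_1$. By convexity and (1),

$$f(x+h)-f(x)-\langle\nabla f(x),h\rangle\le\tfrac12\|h\|_1^2\le\tfrac C2\|h\|_c^2 .$$

Thus the convex function $\varphi:=f+\frac12\|\cdot-y\|_c^2$ has an $L$-Lipschitz gradient in the norm $\|\cdot\|_c$, where $L=C+1$. Let $\Phi:=\varphi+\sum_j\psi_j$. Denote its minimizer by $\hat x$ and its minimum by $\Phi^*$, and put $\varrho=\|\hat x-y\|_c$.

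Let $\mathcal T$ be the proximal gradient map of $\Phi$ in this norm, with stepsize $1/L$. By [2, Lemma 2.3], for all $x$ and $z$,

$$\Phi(\mathcal Tx)\le\Phi(z)+\tfrac L2\big(\|z-x\|_c^2-\|z-\mathcal Tx\|_c^2\big). \tag{11}$$

A trial starts at $\mathcal Ty$, where $\Phi-\Phi^*\le L\varrho^2/2$ by (11). It then takes $\lceil(n+C)\ln(32L^2)\rceil$ coordinate steps on $\Phi$ with probabilities $(1+c_j)/(n+C)$, treating the added quadratic as part of the separable term. By Lemma 2(a) and (c), each step contracts the expected error by the factor $1-1/(n+C)$. The resulting point $x$ therefore satisfies

$$\mathbf E[\Phi(x)-\Phi^*]\le\varrho^2/(64L). \tag{12}$$

With division by $c$ taken entrywise, set

$$\tilde x=\mathcal Tx,\qquad\nu=\nabla\varphi(\tilde x)-\nabla\varphi(x)-L(\tilde x-x)/c,\qquad\zeta=\nu-(\tilde x-y)/c .$$

The optimality condition defining $\mathcal Tx$ shows that $\nu\in\partial\Phi(\tilde x)$, and hence $\zeta\in\partial F(\tilde x)$. Expanding the square shows that (4) is equivalent to $\|\nu\|_*\le\|\tilde x-y\|_c$.

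By (11) with $z=x$,

$$\|\nu\|_*^2\le4L^2\|\tilde x-x\|_c^2\le8L(\Phi(x)-\Phi^*).$$

By (12) and Markov's inequality, $\|\nu\|_*\le\varrho/2$ with probability at least $1/2$. Since $\Phi$ is $1$-strongly convex in $\|\cdot\|_c$, we have $\|\tilde x-\hat x\|_c\le\|\nu\|_*$. On this event, therefore, $\|\tilde x-y\|_c\ge\varrho/2\ge\|\nu\|_*$, and (4) holds.

Condition (4) can be checked, so we repeat independent trials until it holds. The expected number of trials is at most two. Each costs $O(C\log(2C))$, because $C\ge n$. ∎

### A.4 Proof of Theorem 8

Define

$$V(s):=\rho^2\sum_j\big(\cosh(s_j/\rho)-1\big),\qquad U:=A\xi(x)+V(s)-\langle s,x^*\rangle .$$

Initially $U=0$. Consider one iteration, and mark the updated quantities by $+$. Since $F(x^+)\le\min\{F(x),F(\tilde x)\}$,

$$A^+\xi(x^+)\le(1-\eta)A\xi(x)+\eta(A+a)\xi(\tilde x).$$

Using $\zeta\in\partial F(\tilde x)$, we obtain

$$A^+\xi(x^+)-A\xi(x)\le\eta A\big(F(\tilde x)-F(x)\big)+\eta a\,\xi(\tilde x)\le\eta\langle\zeta,(A+a)\tilde x-Ax-ax^*\rangle .$$

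For $|\tau|\le1$ and any real $\omega$,

$$\cosh(\omega+\tau)-\cosh\omega-\tau\sinh\omega\le(e^{|\tau|}-1-|\tau|)\cosh\omega\le\tau^2\cosh\omega .$$

Since $\eta a\|\zeta\|_\infty\le\rho$, it follows that

$$V(s^+)-V(s)\le-\eta a\langle\zeta,z\rangle+\eta^2a^2\|\zeta\|_*^2 .$$

The term $-\langle s,x^*\rangle$ changes by $\eta a\langle\zeta,x^*\rangle$. Add the three changes, and use (4), $A+a=4a^2$ and $\eta\le1$:

$$U^+-U\le-\eta(A+a)\langle\zeta,y-\tilde x\rangle+\eta^2a^2\|\zeta\|_*^2\le-\eta^2a^2\|\zeta\|_*^2 .$$

If $\eta<1$, the right side is at most $-\rho^2$, because $\|\zeta\|_*\ge\|\zeta\|_\infty$.

Let $J$ count the iterations so far with $\eta<1$, and let $\sigma=\|s\|_\infty/\rho$. Then, at all times,

$$A\xi(x)+V(s)+J\rho^2\le\langle s,x^*\rangle\le\rho^2k\sigma . \tag{13}$$

In particular, $\cosh\sigma-1\le k\sigma$. The ratio $(\cosh\sigma-1)/\sigma$ is increasing, and $\cosh\ell-1\ge7k^2>k\ell$. Hence $\sigma\le\ell$, and (13) gives

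$$C=n+V(s)/\rho^2\le n+k\ell,\qquad J\le k\ell,\qquad A\xi(x)\le R^2\ell/k .$$

An iteration with $\eta=1$ increases $\sqrt A$ by at least $a/(2\sqrt{A+a})=1/4$. If $M\ge2k\ell$, there are at least $M/2$ such iterations. Then $A\ge M^2/64$, which proves the bound on $\xi(x)$.

For the last claim, take $M=\lceil2k\ell+8\sqrt{Q\ell/k}\,\rceil$. For the stated $k$, this is $O\big((Q^{1/3}+\sqrt{Q/n})\log(2n)\big)$. By Lemma 7, each iteration costs $O(n\log^2(2n))$ in expectation. ∎

### A.5 Proof of Theorem 11

**The instance.** Let $i_1=1$, and let $i_2,\dots,i_k$ be a uniformly random sequence of distinct elements of $\{2,\dots,n\}$. Define the symmetric matrix $Z$ by

$$\alpha^\top Z\alpha=q(\alpha)+2\sum_{j\notin\{i_1,\dots,i_k\}}\alpha_j^2,\qquad q(\alpha):=\sum_{l<k}(\alpha_{i_l}-\alpha_{i_{l+1}})^2+\alpha_{i_k}^2 .$$

By Cauchy–Schwarz, $\alpha_{i_l}^2\le kq(\alpha)$ for every $l$. It follows that

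$$Z\succeq k^{-2}I,\qquad\|\alpha\|_1^2\le(k^3+n/2)\,\alpha^\top Z\alpha .$$

Take $X=(Z-k^{-2}I)^{1/2}$, $g=\frac12\|\cdot\|_2^2$, $\lambda=n^{-2}$ and $\gamma=n/k^2$. Let $\phi_j(s)=(s-y_j)^2/(2\gamma)$ with $y=ne_1$. Then

$$-D(\alpha)=\tfrac12\alpha^\top Z\alpha-\alpha_1 .$$

The numbers $v_j=Z_{jj}-k^{-2}\in(0,2)$ do not depend on the hidden sequence. Since $x_j=\sqrt{v_j}\,\alpha_j$, we get $K\le2k^3+n$.

**What must be discovered.** The minimum of $-D$ is $-k/2$, attained at $\alpha_{i_l}=k-l+1$ with all other entries zero. If $\alpha_{i_{l+1}}=0$, then $\alpha_1^2\le lq(\alpha)$, so $-D(\alpha)\ge-l/2$. A zero-respecting method must therefore discover $i_{\lceil k/2\rceil}$ before it can halve the error.

**The cost of each discovery.** At a point supported on $\{i_1,\dots,i_l\}$, the gradient is supported on $\{i_1,\dots,i_{l+1}\}$. Hence the indices are discovered in order.

Fix $1\le l<\lceil k/2\rceil$, and condition on $i_1,\dots,i_l$ and on the internal randomness of the method. These determine every answer up to the discovery of $i_l$. They also determine every later answer before the next query with index $i_{l+1}$. During that period the method therefore follows a fixed list of indices, while $i_{l+1}$ is uniform over the $n-l$ remaining ones. Reaching it takes at least $(n-l+1)/2\ge n/4$ queries in expectation.

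Summing over $l$ gives at least $(k/2-1)n/4\ge nk/16$ queries. ∎
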